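\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ric}{Ric}

\title[K\"ahler--Einstein birational models]{K\"ahler--Einstein metrics on birational models of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every rationally connected complex projective variety of dimension at least two is birational to a klt variety with ample canonical class, and hence to a K\"ahler--Einstein variety of negative Ricci curvature. More generally, we characterize the birational classes that contain a klt K\"ahler--Einstein variety. The models are obtained by separating many uniruled divisors and then contracting them. We show that their log discrepancies cannot be bounded below in terms of the dimension. On the other hand, the product of any projective variety with $\PP^2$ is birational to a K\"ahler--Einstein orbifold.
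\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic problem in complex geometry is to find K\"ahler--Einstein metrics on algebraic varieties. The theorems of Aubin and Yau \cite{Aubin,Yau} solve it for manifolds with ample or trivial canonical class, and Eyssidieux--Guedj--Zeriahi \cite{EGZ} extended them to varieties with Kawamata log terminal (klt) singularities. Together with the minimal model program \cite{BCHM}, this places a K\"ahler--Einstein variety in every birational class of general type.

This raises the question of which birational classes contain a K\"ahler--Einstein variety. For a rationally connected variety one would expect the metric to have positive curvature, and there are examples for which this is impossible. We show that negative curvature can always be achieved.

\begin{thm}\label{thm:rc}
Every rationally connected complex projective variety of dimension at least two is birational to a K\"ahler--Einstein variety.
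\end{thm}

More precisely, it is birational to a projective klt variety $Y$ such that $K_Y$ is ample. There is no boundary divisor, so the metric is smooth and satisfies $\Ric\omega=-\omega$ outside a subset of codimension at least two.

The other two signs have been studied before. Cascini--Gongyo \cite{CG} asked whether every rationally connected variety is birational to a variety of Fano type, and Krylov \cite{Krylov} found counterexamples. Koll\'ar \cite{KollarConic} then proved that a general hypersurface of bidegree $(d,2)$ in $\PP^2\times\PP^2$, with $d\geq7$, has no birational model with pseudoeffective anticanonical class. These threefolds therefore have no K\"ahler--Einstein model of positive or zero curvature.

For the negative sign there are many examples. Rational klt surfaces with ample canonical class appear in \cite{KeelMcKernan,KollarBMY,HwangKeum,AlexeevLiu}, often obtained by blowing up a configuration of curves and contracting rational curves, and \cite{KollarBMY} also contains examples in higher dimension. To our knowledge, it was not known whether such a variety exists in an arbitrary rationally connected birational class.

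Our second result answers the question for all projective varieties. Let $r(X)$ be the dimension of the general fibre of the maximal rationally connected fibration of $X$. Thus $r(X)=0$ when $X$ is not uniruled, and $r(X)=\dim X$ when $X$ is rationally connected. A \emph{K\"ahler--Einstein model} of $X$ is a projective klt K\"ahler--Einstein variety birational to $X$. We call it negative, Ricci-flat or positive according to its Einstein constant.

\begin{thm}\label{thm:class}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$.
\begin{enumerate}
\item If $r(X)\geq2$, then $X$ has negative K\"ahler--Einstein models $Y$, with $K_Y^n$ arbitrarily large.
\item If $r(X)=1$, then $X$ has no K\"ahler--Einstein model.
\item If $r(X)=0$, then $X$ has a negative K\"ahler--Einstein model if and only if $K_X+D$ is big for some divisor $D\geq0$ all of whose components are uniruled. It has a Ricci-flat model if and only if $K_X$ has numerical dimension zero, and it has no positive model.
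\end{enumerate}
\end{thm}

The models in (1) are uniruled, so their singularities are worse than canonical. One might still hope for $\epsilon$-log canonical models, with $\epsilon>0$ depending only on the dimension. Our third result shows that this is impossible in every dimension $n\geq3$.

\begin{thm}\label{thm:sharp}
Let $n\geq3$ and $d>2n$. Let $g_0,g_1,g_2$ be general forms of degree $d$ on $\PP^{n-1}$, and consider the rationally connected $n$-fold
\[
X_d=\{g_0y_0^2+g_1y_1^2+g_2y_2^2=0\}\subset\PP^{n-1}\times\PP^2 .
\]
If $Y$ is a projective klt variety birational to $X_d$ and $K_Y$ is nef, then some exceptional prime divisor $E$ over $Y$ has log discrepancy
\[
A_Y(E)\leq\frac{4(n-1)}{d-2n}.
\]
\end{thm}

\subsection{Surfaces, finite groups, orbifolds}
We mention some further results, proved in Section~\ref{sec:app}.

\textbf{a)} A projective surface has a negative K\"ahler--Einstein model exactly when it is rational, birational to a K3 or Enriques surface, of general type, or of Kodaira dimension one with a rational multisection.

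\textbf{b)} The model in Theorem~\ref{thm:rc} can be chosen so that a given finite group of birational transformations acts on it by holomorphic isometries.

\textbf{c)} For every projective variety $X$, the product $X\times\PP^2$ is birational to a compact K\"ahler--Einstein orbifold with no isotropy in codimension one. The factor $\PP^2$ cannot be replaced by $\PP^1$.

\textbf{d)} By a theorem of Sj\"ostr\"om Dyrefelt \cite{SD}, every birational class contains a manifold with a constant scalar curvature K\"ahler metric. The obstructions in Theorem~\ref{thm:class} are therefore specific to the Einstein equation.

\subsection{Comments on the proof}
It is easy to make $K_X+D$ ample by adding a boundary $D$. The difficulty is to remove the boundary afterwards. Suppose that $D$ is smooth and its components are uniruled. By adjunction, $K_X+aD$ is negative on curves covering $D$ when $a<1$ is close to $1$. If this divisor is also big, its ample model contracts all of $D$.

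So we need a smooth uniruled boundary that makes the canonical class big. Uniruled divisors are usually singular, and resolving them costs positivity. If $r(X)\geq2$, we construct on one fixed model a family of uniruled divisors that is big and has no base points. The sum of $N$ general members has a class that grows linearly in $N$, while its multiplicities stay bounded. For large $N$ the gain exceeds the cost of resolution.

For Theorem~\ref{thm:sharp} we observe that a model with nef canonical class must contract multisections of the conic bundle. A pluricanonical form with poles on these multisections shows that a suitable adjoint divisor has degree at least $d/2-n$ on the contracted curves. Bend-and-break bounds the same degree above in terms of the log discrepancy.

\medskip
\paragraph{\textbf{Outline of the paper.}}
Section~\ref{sec:prelim} states the results that we use. Section~\ref{sec:contract} explains how to contract a uniruled boundary. Theorems~\ref{thm:rc} and~\ref{thm:class} are proved in Section~\ref{sec:exist}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sing}. Section~\ref{sec:app} contains the applications and an explicit example.

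\section{Preliminaries}\label{sec:prelim}

\noindent We work over $\CC$. A \emph{model} of $X$ is a normal projective variety birational to $X$. We follow \cite{KM} for singularities of pairs, and write $A_{(Y,B)}(E)$ for the log discrepancy of a prime divisor $E$ over $Y$. A smooth divisor may be disconnected or empty.

\subsection{Singular K\"ahler--Einstein metrics}
A \emph{K\"ahler--Einstein variety} is a projective klt variety $Y$ with a singular K\"ahler--Einstein metric $\omega$ in the sense of \cite{EGZ,BBEGZ}. In particular, $\omega$ is a current with bounded potentials in a K\"ahler class, it is a smooth metric with $\Ric\omega=\lambda\omega$ on $Y_{\rm reg}$, and $\lambda[\omega]=-2\pi c_1(K_Y)$. So $K_Y$ is ample, numerically trivial or anti-ample when $\lambda$ is negative, zero or positive, respectively.

\begin{thm}[{\cite[\S7]{EGZ}}]\label{thm:EGZ}
Let $Y$ be a projective klt variety. If $K_Y$ is ample, then $Y$ has a unique singular K\"ahler--Einstein metric with $\lambda=-1$. If $K_Y\sim_\QQ0$, then every ample class contains one with $\lambda=0$.
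\end{thm}

\subsection{Rational curves}
Let $X$ be smooth and projective. A nonconstant map $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated, and \emph{very free} if $f^*T_X$ is ample. If $f$ is free, then $\Mor(\PP^1,X)$ is smooth at $f$ with tangent space $H^0(f^*T_X)$, the deformations of $f$ dominate $X$, and $\deg f^*K_X\leq-2$. Uniruled manifolds contain free curves, and rationally connected manifolds of positive dimension contain very free curves \cite[II.3, IV.1, IV.3]{KollarRC}.

The maximal rationally connected (MRC) fibration $X\dashrightarrow Z$ restricts to a smooth proper morphism between dense open subsets, with rationally connected fibres \cite[IV.5]{KollarRC}. The base $Z$ is not uniruled \cite{GHS}, and $r(X)=\dim X-\dim Z$ is a birational invariant. If $r(X)=0$, then $K_X$ is pseudoeffective \cite{BDPP}.

\begin{thm}[\cite{HM,Zhang}]\label{thm:HM}
Let $Y$ be a projective klt variety and $\nu:V\to Y$ a projective resolution. The fibres of $\nu$ are rationally chain connected. If $-K_Y$ is ample, then $V$ is rationally connected.
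\end{thm}

It follows that every $\nu$-exceptional prime divisor $E$ is uniruled. Indeed, a general point of $E$ lies on a rational curve contracted by $\nu$, and on no other component of the exceptional locus.

\subsection{Results from the minimal model program}

\begin{thm}[{\cite[Theorem~1.2, Corollaries~1.4.2 and~1.4.3]{BCHM}}]\label{thm:BCHM}
\leavevmode
\begin{enumerate}
\item Let $(V,B)$ be a projective klt pair with $K_V+B$ big. There is a birational contraction $\psi:V\dashrightarrow Y$, the ample model, such that $(Y,\psi_*B)$ is klt and $K_Y+\psi_*B$ is ample. On a common resolution $p:W\to V$, $q:W\to Y$ one has
\[
p^*(K_V+B)=q^*(K_Y+\psi_*B)+E,
\]
with $E$ effective and $q$-exceptional.
\item Let $Y$ be a projective klt variety. Given finitely many prime divisors over $Y$ of log discrepancy less than one, there is a projective birational morphism $V\to Y$, with $V$ $\QQ$-factorial, whose exceptional divisors are exactly the given ones.
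\item If $(V,B)$ is a $\QQ$-factorial klt pair and $V\to Y$ is a birational morphism of normal projective varieties, then a $(K_V+B)$-minimal model program over $Y$ with ample scaling terminates.
\end{enumerate}
\end{thm}

Numerical dimension will mean Nakayama's $\kappa_\sigma$ \cite{Nakayama}.

\begin{thm}[\cite{Druel,Kaw85}]\label{thm:Druel}
A smooth projective variety with $\kappa_\sigma(K_X)=0$ has a terminal model $Y$ with $K_Y\sim_\QQ0$.
\end{thm}

We also need the standard fact that a boundary of multiplicity at most one is canonical.

\begin{lem}\label{lem:mult}
Let $V$ be smooth, and let $B\geq0$ be a $\QQ$-divisor with $\mult_xB\leq1$ for all $x$. Then $A_{(V,B)}(E)\geq1$ for every exceptional prime divisor $E$ over $V$. Hence, for every birational morphism $\mu:V'\to V$ from a smooth variety,
\[
K_{V'}+\mu_*^{-1}B\geq\mu^*(K_V+B).
\]
\end{lem}

\begin{proof}
The divisor $E$ is reached by repeatedly blowing up its centre, working each time near the generic point of that centre \cite[Lemma~2.45]{KM}. Blowing up a centre $C$ of codimension $c\geq2$ gives the discrepancy $c-1-\mult_CB\geq0$. Over the generic point of $C$, the strict transform of $B$ has multiplicity at most $\mult_CB$. The claim follows by induction.
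\end{proof}

\section{Contracting uniruled boundaries}\label{sec:contract}

\noindent On a surface, disjoint smooth rational curves of negative self-intersection can be contracted to quotient singularities. The next proposition replaces this operation in higher dimension. It makes no assumption on the normal bundle of the divisor or on the structure of its ruling.

\begin{prop}\label{prop:contract}
Let $V$ be a smooth projective variety of dimension $n\geq2$. Let $D\subset V$ be a smooth divisor with uniruled components, and suppose that $K_V+D$ is big. For every rational $a<1$ sufficiently close to $1$, the ample model $Y$ of $K_V+aD$ is klt, $K_Y$ is ample, and $K_Y^n=\vol(K_V+aD)$.
\end{prop}

\begin{proof}
In each component $D_i$ of $D$ choose a rational curve $C_i$ that is free in $D_i$. The components are disjoint, so adjunction gives
\[
(K_V+aD)\cdot C_i=K_{D_i}\cdot C_i-(1-a)D_i\cdot C_i\leq-2-(1-a)D_i\cdot C_i .
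\]
For $a<1$ close to $1$, all these numbers are negative and $K_V+aD$ is big. The pair $(V,aD)$ is klt. Let $\psi,p,q,E$ be as in Theorem~\ref{thm:BCHM}(1).

Suppose that $\psi$ does not contract $D_i$. Then the strict transform of $D_i$ on $W$ is not a component of $E$. A general deformation of $C_i$ in $D_i$ therefore lifts to a curve $\widetilde C\subset W$ that is not contained in $E$. This gives
\[
(K_V+aD)\cdot C_i=q^*(K_Y+a\psi_*D)\cdot\widetilde C+E\cdot\widetilde C\geq0,
\]
a contradiction. Thus $\psi_*D=0$, and all the assertions follow from Theorem~\ref{thm:BCHM}(1).
\end{proof}

Singular boundaries can be used as well, provided that their multiplicities are small.

\begin{cor}\label{cor:criterion}
Let $V$ be a smooth projective variety of dimension $n\geq2$. Let $B\geq0$ be a $\QQ$-divisor with uniruled components, such that $K_V+B$ is big and $\mult_xB<1$ for all $x$. Then some smooth model $V'$ contains a smooth divisor $D$ with uniruled components such that $K_{V'}+D$ is big. Moreover, $V$ has a klt model $Y$ with $K_Y$ ample and $K_Y^n\geq\vol(K_V+B)$.
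\end{cor}

\begin{proof}
Let $\mu:V'\to V$ be an embedded resolution of the support of $B$, and let $D$ be the strict transform of this support. Then $D$ is smooth and its components are uniruled. The coefficients of $B$ are less than one, so for $a\leq1$ close to $1$ Lemma~\ref{lem:mult} gives
\[
K_{V'}+aD\geq K_{V'}+\mu_*^{-1}B\geq\mu^*(K_V+B).
\]
Now apply Proposition~\ref{prop:contract}.
\end{proof}

\section{Existence of K\"ahler--Einstein models}\label{sec:exist}

\subsection{Statement of the main result}
Theorems~\ref{thm:rc} and~\ref{thm:class} will follow from an algebraic statement.

\begin{thm}\label{thm:main}
For a smooth projective variety $X$ of dimension $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a klt model $Y$ with $K_Y$ ample.
\item[(b)] Some smooth model $V$ of $X$ contains a smooth divisor $D$ with uniruled components such that $K_V+D$ is big.
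\item[(c)] Either $r(X)\geq2$, or $r(X)=0$ and $K_X+D$ is big for some divisor $D\geq0$ on $X$ with uniruled components.
\end{enumerate}
If $r(X)\geq2$, then $K_Y^n$ can be taken arbitrarily large in {\rm(a)}.
\end{thm}

\subsection{Two transverse families of rational curves}
The hypothesis $r(X)\geq2$ enters only through the following lemma.

\begin{lem}\label{lem:two}
Suppose that $r(X)\geq2$. There are smooth affine varieties $U_1,U_2$ of dimension $n-1$, morphisms $e_i:U_i\times\PP^1\to X$, a smooth variety $W^\circ$ and \'etale morphisms $q_i:W^\circ\to U_i\times\PP^1$ such that
\begin{enumerate}
\item $e_1\circ q_1=e_2\circ q_2$, and this morphism $W^\circ\to X$ is \'etale;
\item the induced morphism $(p_1,p_2):W^\circ\to U_1\times U_2$ is generically finite onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a general fibre of the MRC fibration, and let $f:\PP^1\to F$ be very free. Since $H^1(f^*T_F(-2))=0$, the map that sends a morphism $\PP^1\to F$ to its $1$-jet at $0$ is a submersion at $f$. As $\dim F\geq2$, there are very free curves $f_1,f_2$ in $F$ with $f_1(0)=f_2(0)=x$ and with $f_1'(0),f_2'(0)$ linearly independent. The normal bundle of $F$ is trivial, so both curves are free in $X$.

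Choose a smooth affine subvariety $U_i\subset\Mor(\PP^1,X)$ of dimension $n-1$ through $f_i$, such that evaluation at $0$ maps its tangent space onto a complement of $\CC f_i'(0)$ in $T_xX$. The evaluation map $e_i:U_i\times\PP^1\to X$ is then \'etale at $(f_i,0)$.

Form the fibre product over $X$ of the \'etale loci of $e_1$ and $e_2$. Let $W^\circ$ be its component through $w=((f_1,0),(f_2,0))$. Then (1) holds. Under the isomorphism $T_wW^\circ\simeq T_xX$, the kernel of $dp_i$ is $\CC f_i'(0)$. Hence $(p_1,p_2)$ is an immersion at $w$, which proves (2).
\end{proof}

\subsection{Large uniruled boundaries of bounded multiplicity}

\begin{prop}\label{prop:many}
Suppose that $r(X)\geq2$. There are a smooth model $V$ of $X$, a big divisor $M$ on $V$ and an integer $c>0$ with the following property. For every $N\geq1$, there is an effective divisor $\Delta_N\sim NM$ with uniruled components such that $\mult_x\Delta_N<c$ for all $x\in V$.
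\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:two}. Embed $U_i$ in a projective space $\PP_i$. Choose a projective compactification $\overline W$ of $W^\circ$ to which the morphisms to $X$, $\PP_1$ and $\PP_2$ extend. By the flattening theorem \cite{RG}, there is a blowup $X'\to X$ over which the strict transform of $\overline W$ is flat, and hence finite. Let $V\to X'$ be a resolution, and let $W$ be the normalization of the component of the base change that dominates $V$. Then $W$ is birational to $W^\circ$, and we have morphisms
\[
e:W\to V,\qquad p_i:W\to\PP_i,
\]
with $e$ finite and surjective. After shrinking $W^\circ$, we may regard it as an open subset of $W$ lying over the locus where $V\to X$ is an isomorphism.

Let $T$ be the variety of pairs $h=(h_1,h_2)$ of hyperplanes in $\PP_1$ and $\PP_2$. For general $h\in T$ put
\[
L_h=p_1^*h_1+p_2^*h_2,\qquad M_h=e_*L_h .
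\]
The divisors $M_h$ all lie in one linear equivalence class $M$. Fix a very ample divisor $H$ on $V$. By Lemma~\ref{lem:two}(2), $L_h$ is big. So $L_h-\delta e^*H$ is $\QQ$-linearly equivalent to an effective divisor for some rational $\delta>0$. Pushing forward shows that $M$ is big.

Next we check that the components of $M_h$ are uniruled. For general $h_i$, every component $P$ of $p_i^*h_i$ meets $W^\circ$. Its image under $q_i$ has dimension $n-1$, so it is dense in $U'\times\PP^1$ for some component $U'$ of $U_i\cap h_i$. Thus $e_i$ induces a dominant, generically finite map $U'\times\PP^1\dashrightarrow e(P)$, as required.

It remains to bound the multiplicities. For each $x\in V$ the set $e^{-1}(x)$ is finite, so the condition $x\in M_h$ has positive codimension in $T$. Hence the locus of tuples $(x,h^0,\dots,h^n)$ with $x\in M_{h^0}\cap\dots\cap M_{h^n}$ has dimension at most
\[
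n+(n+1)(\dim T-1)<\dim T^{n+1}.
\]
So for general $h^1,\dots,h^N\in T$, no point lies on more than $n$ of the divisors $M_{h^j}$. Each of them has multiplicity at most $M\cdot H^{n-1}$ at every point. We may therefore take
\[
\Delta_N=\sum_{j=1}^NM_{h^j},\qquad c=n\,M\cdot H^{n-1}+1 .\qedhere
\]
\end{proof}

\subsection{The obstruction in relative dimension one}

\begin{lem}\label{lem:one}
Suppose that $n\geq2$ and $r(X)=1$. Then every klt model $Y$ of $X$ contains a curve $C$ with $K_Y\cdot C=-2$.
\end{lem}

\begin{proof}
Let $\nu:V\to Y$ be a resolution. A general fibre $F$ of the MRC fibration $V\dashrightarrow Z$ is a smooth rational curve with $K_V\cdot F=-2$. The $\nu$-exceptional divisors are uniruled by Theorem~\ref{thm:HM}. Since $Z$ has dimension $n-1$ and is not uniruled, none of them dominates $Z$. So they are disjoint from $F$, and $\nu^*K_Y\cdot F=-2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:rc} and \ref{thm:class}}

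\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:contract} shows that (b) implies (a).

Assume (a). By Lemma~\ref{lem:one}, $r(X)\neq1$. Take a common resolution $\nu:V\to Y$, $\mu:V\to X$, and let $E$ be the sum of the $\nu$-exceptional prime divisors. Since $Y$ is klt, $K_V+E\geq\nu^*K_Y$. So $K_V+E$ is big, and so is its pushforward $K_X+\mu_*E$. The components of $\mu_*E$ are uniruled by Theorem~\ref{thm:HM}. This proves (c).

Assume (c), and suppose first that $r(X)\geq2$. With the notation of Proposition~\ref{prop:many}, set $B=\Delta_N/c$. Its multiplicities are less than one, and
\[
K_V+B\sim_\QQ K_V+\frac NcM .
\]
This divisor is big for large $N$, and its volume tends to infinity with $N$. Corollary~\ref{cor:criterion} gives both (b) and the last assertion of the theorem.

If instead $r(X)=0$, then $K_X$ is pseudoeffective. Hence
\[
K_X+\delta D=(1-\delta)K_X+\delta(K_X+D)
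\]
is big for every $0<\delta\leq1$. Corollary~\ref{cor:criterion} applies to $B=\delta D$ for small rational $\delta$, and again gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The statements about negative models follow from Theorems~\ref{thm:main} and~\ref{thm:EGZ}. By Theorem~\ref{thm:HM}, a positive model can exist only if $r(X)=n$. By Lemma~\ref{lem:one}, there is no Ricci-flat model if $r(X)=1$.

Finally, let $r(X)=0$. If $\kappa_\sigma(K_X)=0$, then Theorems~\ref{thm:Druel} and~\ref{thm:EGZ} give a Ricci-flat model. Conversely, let $Y$ be a klt model with $K_Y\equiv0$, and let $V\to Y$ be a resolution. Then $K_V\equiv E_+-E_-$ with $E_\pm$ effective and exceptional. Since $K_V$ is pseudoeffective,
\[
0\leq\kappa_\sigma(K_X)=\kappa_\sigma(K_V)\leq\kappa_\sigma(E_+)=0 .\qedhere
\]
\end{proof}

\noindent Theorem~\ref{thm:rc} is the case $r(X)=n$, applied to a resolution of the given variety.

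\section{Singularities of K\"ahler--Einstein models}\label{sec:sing}

\noindent We now prove Theorem~\ref{thm:sharp}. Put $S=\PP^{n-1}$ and $k=\CC(S)$. The divisor $\Sigma=\{g_0g_1g_2=0\}\subset S$ has simple normal crossings and degree $3d$. The variety $X_d$ is smooth, and the generic fibre of $X_d\to S$ is a smooth conic $Q$ over $k$. In particular, $X_d$ is rationally connected by \cite{GHS}.

A prime divisor on a model of $X_d$ is \emph{horizontal} if it dominates $S$, and \emph{vertical} otherwise. Horizontal prime divisors correspond to closed points of $Q$. The degree of a horizontal divisor is its degree over $S$.

\subsection{A lower bound for the relative canonical class}
The following is an explicit form of the canonical bundle formula for pointed rational curves, in the spirit of \cite{Kaw97}. The constant $1/6$ also occurs, for conic bundle surfaces, in \cite[Lemma~9]{KollarConic}. Here we need an inequality that holds on every smooth model dominating $X_d$.

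\begin{prop}\label{prop:form}
Let $W$ be a smooth projective variety with a birational morphism to $X_d$, and let $\pi:W\to S$ be the induced morphism. Let $D$ be a reduced divisor on $W$ with horizontal components and of degree $m\geq3$. Then
\[
K_W+\frac2mD\sim_\QQ\pi^*\Bigl(K_S+\frac16\Sigma\Bigr)+N
\]
for an effective vertical $\QQ$-divisor $N$.
\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m\in Q(\bar k)$ be the geometric points of $D$. For $i\neq j$, let $\eta_{ij}$ be the unique differential on $Q_{\bar k}$ whose only poles are simple poles at $\sigma_i$ and $\sigma_j$, with residues $1$ and $-1$. Put $q=m(m-1)$. The product $\eta=\prod_{i\neq j}\eta_{ij}$ over ordered pairs is Galois invariant, so it is a rational section of $q(K_W-\pi^*K_S)$. The horizontal part of its divisor is $-2(m-1)D$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\frac1q\ord_E\eta\geq\frac16\ord_E(\pi^*\Sigma)
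\end{equation}
for every vertical prime divisor $E\subset W$.

\smallskip
\emph{Step 1: the logarithmic order.}
The restriction of $\ord_E$ to $k$ is nontrivial, and its residue field has transcendence degree at least $n-2$. So it equals $e\cdot\ord_P$ for an integer $e\geq1$ and a prime divisor $P$ on a smooth model $S'\to S$ \cite[Lemma~2.45]{KM}. Let $\pi':W\dashrightarrow S'$ be the induced map. Let $q\ell$ be the order of $\eta$ along $E$ as a section of $q(K_W+E-\pi'^*(K_{S'}+P))$. Then
\[
\frac1q\ord_E\eta=\ell-1+eA_S(P),
\]
and \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:goal2}
\ell+eA_{(S,\Sigma/6)}(P)\geq1 .
\end{equation}

Let $t$ be any coordinate on $Q_{\bar k}\simeq\PP^1_{\bar k}$. Extend $e^{-1}\ord_E$ to a $\QQ$-valued valuation $w$ of $\bar k(t)$, and let $v=w|_{\bar k}$. Some rational function has residue transcendental over the residue field of $v$. Factor it into linear terms, and rescale each of them to have value zero. One of the factors
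\[
u=(t-a)/b,\qquad a\in\bar k,\quad b\in\bar k^*,
\]
then has transcendental residue. Consequently $w(\sum c_ju^j)=\min_jv(c_j)$.

Choose a finite extension of $k$ over which $u$ and the $\sigma_i$ are defined, and a model $S''$ of it on which $v$ is given by a prime divisor $P''$. Then $w$ is given by $P''\times\PP^1\subset S''\times\PP^1_u$. Along this divisor, $du$ generates the relative log canonical bundle. Log canonical bundles pull back to log canonical bundles under finite extensions of divisorial valuations, so
\begin{equation}\label{eq:ell}
\ell=\frac eq\sum_{i\neq j}\delta_{ij},\qquad\text{where }\delta_{ij}=w(\eta_{ij}/du).
\end{equation}
If $\alpha=u(\sigma_i)$ and $\beta=u(\sigma_j)$ are finite, then
\[
\delta_{ij}=w\Bigl(\frac{\alpha-\beta}{(u-\alpha)(u-\beta)}\Bigr)=v(\alpha-\beta)-\min\{0,v(\alpha)\}-\min\{0,v(\beta)\}\geq0 .
\]
If $\beta=\infty$, then $\delta_{ij}=\delta_{ji}=-\min\{0,v(\alpha)\}\geq0$. Hence $\ell\geq0$.

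If $P$ is not a component of $\Sigma$, then $A_{(S,\Sigma/6)}(P)\geq1$ by Lemma~\ref{lem:mult}, and \eqref{eq:goal2} holds. If $P$ is a component of $\Sigma$, then $A_{(S,\Sigma/6)}(P)=5/6$, and \eqref{eq:goal2} holds when $e\geq2$. It remains to show that $\ell\geq1/6$ when $P$ is a component of $\Sigma$ and $e=1$.

\smallskip
\emph{Step 2: Galois symmetry along the discriminant.}
We may assume that $P=\{g_0=0\}$. Put $\theta=-g_2/g_1$ and $s=-g_0/g_1$, so that $v(\theta)=0$ and $v(s)=1$. The functions
\[
t=\frac{y_1+\sqrt\theta\,y_2}{y_0},\qquad t'=\frac{y_1-\sqrt\theta\,y_2}{y_0}
\]
are coordinates on $Q_{\bar k}$, and $tt'=s$. Adjoining $\sqrt\theta$ is unramified along $E$, and $e=1$. So $w(t)$ and $w(t')$ are integers with sum $1$. After changing the sign of $\sqrt\theta$ if necessary, we have $w(t)\geq1$. We use this coordinate $t$ in Step~1. Since $t=a+bu$, we get $v(b)\geq1$.

Put $v_i=v(t(\sigma_i))$, with the conventions $v(0)=+\infty$ and $v(\infty)=-\infty$. Let $x_i$ be the point of $[0,1]$ closest to $1-v_i$. We claim that
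\begin{equation}\label{eq:delta}
\delta_{ij}\geq\min\{x_i,x_j\}.
\end{equation}
As $\delta_{ij}\geq0$, we may assume that $v_i,v_j<1$. If $\alpha=t(\sigma_i)$ and $\beta=t(\sigma_j)$ are finite, then $w(t-\alpha)=v_i$ and $w(t-\beta)=v_j$. Since $dt=b\,du$,
\[
\delta_{ij}=v(b)+v(\alpha-\beta)-v_i-v_j\geq1-\max\{v_i,v_j\}.
\]
If $\beta=\infty$, then $\delta_{ij}=v(b)-v_i\geq1-v_i$. This proves \eqref{eq:delta}.

The restriction of $\theta$ to $P$ has a simple zero along $\{g_2=0\}$, so it is not a square. Thus $\ord_P$ extends uniquely to $k(\sqrt\theta)$. Hence there is $\tau\in\Gal(\bar k/k)$ that preserves $v$ and sends $\sqrt\theta$ to $-\sqrt\theta$. It permutes the $\sigma_i$, and
\[
v(t(\tau\sigma_i))=v(t'(\sigma_i))=1-v_i .
\]
So the family $(x_i)$ is invariant under $x\mapsto1-x$, and its mean is $1/2$.

For three points of $[0,1]$, the three mutual distances add up to at most $2$. As $m\geq3$, averaging over triples shows that the mean of $|x_i-x_j|$ over $i\neq j$ is at most $2/3$. By \eqref{eq:ell} and \eqref{eq:delta},
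\[
\ell\geq\frac1q\sum_{i\neq j}\frac{x_i+x_j-|x_i-x_j|}2\geq\frac12-\frac13=\frac16 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $Y$ be a klt model of $X_d$ with $K_Y$ nef. On a common resolution of $X_d$ and $Y$, intersect the pullback of $K_Y$ with a general conic. This gives
\[
0\leq-2+\sum_{E\text{ horizontal}}(1-A_Y(E))\deg E,
\]
where only finitely many terms are nonzero. Let $D_1,\dots,D_l$ be the horizontal divisors with $a_i:=A_Y(D_i)<1$. As each $a_i$ is positive, their total degree $m$ is at least $3$.

Let $V\to Y$ extract exactly these divisors, as in Theorem~\ref{thm:BCHM}(2). Put $D=\sum D_i$ and $\Theta=\sum a_iD_i$. Then $(V,D-\Theta)$ is klt and
\[
K_V+D\equiv_Y\Theta .
\]
For small rational $\delta>0$, run the $(K_V+D-\Theta+\delta\Theta)$-minimal model program over $Y$ with ample scaling. At the end the transform of $\Theta$ is effective, exceptional and nef over $Y$, so it vanishes by the negativity lemma. Hence the program contains a divisorial contraction.

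Replace $V$ by the source of the first one. This changes $V$ only by flips. Let $R$ be the corresponding extremal ray, and number the $D_i$ so that $D_1$ is contracted. Curves of $R$ cover $D_1$, so
\[
\Theta\cdot R<0,\qquad D_j\cdot R\geq0\quad(j\neq1),\qquad D_1\cdot R<0 .
\]
It follows that
\begin{equation}\label{eq:L}
L:=-(K_V+D_1)\equiv_Y-a_1D_1+\sum_{j\neq1}(1-a_j)D_j
\end{equation}
is positive on $R$.

We find a curve of small $L$-degree as in \cite{Kaw91}. Let $F$ be a connected component of a general fibre of the contraction on the normalization of $D_1$. Then $L|_F$ is ample, and adjunction gives $-L|_F\sim_\QQ K_F+B_F$ with $B_F\geq0$ \cite[\S4.1]{KollarSing}. A general complete intersection curve $\Gamma\subset F$ lies in the smooth locus of $F$ and satisfies $-K_F\cdot\Gamma\geq L\cdot\Gamma>0$. By the Miyaoka--Mori theorem \cite[II.5.8]{KollarRC}, each point of $\Gamma$ lies on a rational curve in $F$ whose $L$-degree is at most
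\[
2\dim F\,\frac{L\cdot\Gamma}{-K_F\cdot\Gamma}\leq2(n-1).
\]
So through a general point of $D_1$ there is a curve $C$ with class in $R$ and $L\cdot C\leq2(n-1)$. By \eqref{eq:L}, we have $-D_1\cdot C\leq2(n-1)/a_1$. Therefore
\begin{equation}\label{eq:upper}
\Bigl(K_V+\frac2mD\Bigr)\cdot C=\Theta\cdot C-\Bigl(1-\frac2m\Bigr)D\cdot C\leq-D_1\cdot C\leq\frac{2(n-1)}{a_1}.
\end{equation}

For the opposite bound, fix a resolution $h:W\to V$ that dominates $X_d$, and let $H$ be a hyperplane in $S$. Pushing forward Proposition~\ref{prop:form} gives
\[
K_V+\frac2mD\sim_\QQ\Bigl(\frac d2-n\Bigr)h_*\pi^*H+h_*N .
\]
The divisor $D_1$ is not a component of $h_*N$, and $C$ passes through a general point of $D_1$. So $h_*N\cdot C\geq0$. For the same reason $C$ has a strict transform $\widetilde C\subset W$. It is not contracted by $\pi$, because $D_1$ is generically finite over $S$. By the negativity lemma, $h^*h_*\pi^*H-\pi^*H$ is effective and $h$-exceptional. Thus
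\[
h_*\pi^*H\cdot C\geq\pi^*H\cdot\widetilde C\geq1 .
\]
Comparing with \eqref{eq:upper}, we obtain $d/2-n\leq2(n-1)/a_1$. This is the asserted bound for $E=D_1$. \qed

\section{Applications}\label{sec:app}

\subsection{Projective surfaces}
In dimension two, klt singularities are quotient singularities, and the criterion of Theorem~\ref{thm:class} takes a concrete form.

\begin{cor}\label{cor:surfaces}
A smooth minimal projective surface has a negative K\"ahler--Einstein model if and only if it is rational, K3, Enriques, of general type, or of Kodaira dimension one with a rational curve dominating the base of its elliptic fibration.
\end{cor}

\begin{proof}
Rational surfaces have $r=2$, and the other ruled surfaces have $r=1$. In the remaining cases we apply Theorem~\ref{thm:class}(3). For surfaces of general type, take $D=0$. A projective K3 surface contains an ample sum of rational curves, by the theorem of Bogomolov--Mumford and Mori--Mukai \cite[Chapter~13]{Huybrechts}. On an Enriques surface, take the image of such a divisor from the K3 cover. Abelian and bielliptic surfaces contain no rational curves.

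In Kodaira dimension one, $K_X$ is numerically a positive multiple of a fibre $F$. If $D$ is vertical, then $(K_X+D)\cdot F=0$, so $K_X+D$ is not big. If $D$ is a horizontal curve, then $(K_X+\delta D)^2>0$ for small $\delta>0$, so $K_X+D$ is big.
\end{proof}

\subsection{Finite groups of birational transformations}

\begin{cor}\label{cor:groups}
Let $X$ be a projective variety of dimension at least two that has a negative K\"ahler--Einstein model, and let $G\subset\operatorname{Bir}(X)$ be a finite subgroup. Then $X$ has such a model on which $G$ acts by holomorphic isometries.
\end{cor}

\begin{proof}
Let $(V,D)$ be as in Theorem~\ref{thm:main}(b). The group $G$ acts biregularly on the closure of the image of $V\dashrightarrow\prod_{g\in G}V$, $x\mapsto(gx)_g$. By equivariant resolution, there is a smooth model $V'\to V$ with a biregular $G$-action on which the union $D'$ of the $G$-translates of the strict transform of $D$ is smooth. The divisor $K_{V'}+D'$ is big by Lemma~\ref{lem:mult}. The ample model in Proposition~\ref{prop:contract} depends only on the pair $(V',aD')$, so $G$ acts on it. The action is isometric by the uniqueness in Theorem~\ref{thm:EGZ}.
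\end{proof}

\subsection{Example: an explicit model of the projective plane}\label{subsec:example}
Let $\iota$ be the involution $(x,y)\mapsto(x,-y)$ of $\PP^2$. Take four general lines together with their images under $\iota$. No three of these eight lines are concurrent. Let $\widetilde T$ be the blowup of their $28$ intersection points. Write $H$ for the pullback of a line, $E_{ij}$ for the exceptional curves, and $L_i$ for the strict transforms of the eight lines. The $L_i$ are disjoint and $L_i^2=-6$.

The class $M=7H-\sum E_{ij}$ contains the eight divisors
\[
Z_i=\sum_{j\neq i}L_j+\sum_{j,k\neq i,\ j<k}E_{jk},
\]
which have no common point. We have $M\cdot L_i=0$ and $M\cdot E_{ij}=1$. Every other irreducible curve meets $\sum Z_i$, and so has positive $M$-degree. Hence a multiple of $M$ defines an $\iota$-equivariant birational morphism $\widetilde T\to T$ onto a normal surface, contracting exactly the $L_i$. The surface $T$ is the normalization of the reciprocal plane of the arrangement \cite{PS}. It has eight quotient singularities of type $\frac16(1,1)$. Since
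\[
K_{\widetilde T}+\frac23\sum L_i=\frac13M,
\]
the divisor $K_T$ is ample, with $K_T^2=7/3$. By \cite{Kobayashi}, $T$ carries an orbifold K\"ahler--Einstein metric with $\lambda=-1$. This metric is unique, and hence $\iota$-invariant.

\subsection{K\"ahler--Einstein orbifolds}

\begin{thm}\label{thm:stable}
For every complex projective variety $X$, the product $X\times\PP^2$ is birational to a compact K\"ahler--Einstein orbifold with negative Einstein constant and no isotropy in codimension one. If $X$ has positive dimension and is not uniruled, then $X\times\PP^1$ has no K\"ahler--Einstein model.
\end{thm}

\begin{proof}
If $X$ is a point, take the surface $T$ of Section~\ref{subsec:example}. Otherwise we may assume that $X$ is smooth. Choose a very ample divisor $A$ with $K_X+A$ ample, and let $X'\to X$ be the double cover branched along a smooth member of $|2A|$. Then $K_{X'}$ is ample. So $X'$ has a K\"ahler--Einstein metric with $\lambda=-1$, which is invariant under the covering involution $\iota'$. Put
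\[
Y=(X'\times T)/\langle(\iota',\iota)\rangle .
\]
The fixed locus of $(\iota',\iota)$ has codimension at least two. Hence $Y$ is an orbifold with no isotropy in codimension one, and the product metric descends to it.

Write $\CC(X')=\CC(X)(\sqrt f)$. The involution changes the signs of $\sqrt f$ and $y$, so $\CC(Y)=\CC(X)(x,y\sqrt f)$. Thus $Y$ is birational to $X\times\PP^2$. The last assertion is Theorem~\ref{thm:class}(2).
\end{proof}

\subsection{Comparison with constant scalar curvature}

\begin{cor}
Let $X$ be a smooth projective variety with $\dim X\geq2$ and $r(X)=1$, or a surface of Kodaira dimension one whose elliptic fibration has a base of positive genus. Then $X$ has a smooth model with a constant scalar curvature K\"ahler metric, but no K\"ahler--Einstein model.
\end{cor}

\begin{proof}
By \cite[Theorem~1.1]{SD}, the first assertion holds for all complex projective varieties. The second follows from Theorem~\ref{thm:class} and Corollary~\ref{cor:surfaces}.
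\end{proof}

\noindent We do not know whether, in dimension at least three, the model in Theorem~\ref{thm:rc} can always be chosen with only quotient singularities.

\end{document}
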